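# Strong Wave Tails in Statistically Homogeneous Space-Times

Claude

*Autonomous unpublished manuscript*

**Abstract.** The strength of electromagnetic wave tails is determined for conformally static space-times whose optical geometry is simply connected, of bounded geometry, and periodic or statistically homogeneous. With probability one, no energy reaches null infinity unless the optical metric has constant curvature or belongs to an explicit family of wave-guides. Outside these cases the energy in fact falls behind the light cone at a linear rate. Consequently, any such departure from a flat or open FLRW universe, however small, gives light a strong tail. Minimally coupled scalar fields on the corresponding ultrastatic space-times are shown to have strong tails unless space is flat.

## 1. Introduction

A wave in a curved space-time generally develops a tail inside the null cone of its source [2]. Nolan [1] called the tail *strong* when it removes the radiation field altogether, so that nothing is delivered to future null infinity $\mathcal J^+$. He showed that this happens for the minimally coupled scalar field in the anti-Einstein universe $\mathbb R\times\mathbb H^3$, and asked whether this is typical of waves in matter. Light has no tail in a Friedmann–Lemaître–Robertson–Walker (FLRW) universe, but he suggested that in an almost-FLRW universe small tail terms could begin to destroy its radiation field.

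Tails due to inhomogeneities have since been computed to first order in the perturbation by Chu and Starkman [3] and by Copi, Pasmatsiou and Starkman [4]. Such calculations do not control the cumulative effect over an infinite distance. In one space dimension, Bessonov and Denisov [5] proved that a wave front survives exactly when the spectral measure obeys Szegő's condition. Related sufficient conditions for Schrödinger operators in higher dimensions were found by Denisov and Kupin [6]. In periodic media the group velocity is known not to exceed the speed of light [7,8], but these bounds are not strict and do not decide whether a front survives.

This paper gives a necessary and sufficient condition for strong electromagnetic tails in a class of space-times with no continuous spatial symmetry. The perturbations need not be small. In this class Nolan's suggestion is correct, and the destruction of the radiation field is complete.

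The radiated energy is defined in §2. The results are stated and proved in §3, with a limiting argument deferred to Appendix A. Three existing ideas are used: Robinson's link between null fields and shear-free rays [9], the restriction which the Ricci tensor places on such rays in three dimensions [10], and the mass transport principle of probability theory [11].

The space-times considered are

$$g=a^2(-dt^2+h),\qquad t_0<t<\infty, \tag{1.1}$$

where $a(t,x)>0$ is arbitrary and $h$ is a time-independent Riemannian metric, the *optical metric*, on a non-compact, simply connected, oriented 3-manifold $M$. We take $t_0<0$ and prescribe data at $t=0$.

Fix a reference metric $h_*$ on $M$ and a discrete group $\Gamma$ of orientation-preserving isometries of $h_*$, acting freely with compact quotient. For fixed constants $C,C_j$, let $\mathcal H$ be the set of smooth metrics with

$$C^{-1}h_*\le h\le Ch_*,\qquad |\nabla_*^jh|\le C_j\quad(j\ge1).$$

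A *statistically homogeneous* metric is a random element of $\mathcal H$ whose law is invariant under $\Gamma$. Expectation is denoted by $\mathbb E$. No ergodicity or mixing is assumed. A single periodic metric, that is, the lift of any metric on $M/\Gamma$, is a special case. The space-time is called *almost-FLRW* if $(M,h_*)$ is $\mathbb R^3$ with $\Gamma$ a lattice of translations ($k=0$), or is $\mathbb H^3$ ($k=-1$).

Distances, volumes and derivatives refer to $h$. We fix a relatively compact fundamental domain $D$ for $\Gamma$ and a point $o\in D$, and write $\rho_y(x)=d(y,x)$.

## 2. Radiated energy

Maxwell's equations are conformally invariant, so the factor $a$ drops out. They can be written as $i\partial_tF=AF$, with

$$F=E+iB,\qquad A=\operatorname{curl},\qquad \sigma(n)F=i\,n\times F. \tag{2.1}$$

When $a=1$, the scalar equation $\Box\Psi=0$ takes the same form, with

$$F=(p,v)=(\partial_t\Psi,-\nabla\Psi),\qquad AF=-i(\operatorname{div}v,\nabla p),\qquad \sigma(n)F=(n\cdot v,\,pn). \tag{2.2}$$

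In both cases $\sigma(n)$ is Hermitian with norm $|n|$, and $[A,f]=-i\sigma(\nabla f)$ for functions $f$. The operator $A$ is essentially self-adjoint on $C_c^\infty$ [12]. The conserved energy is $\|F\|^2=\int|F|^2$, and every $F(0)\in L^2$ is admitted as data.

Let $\rho$ be a 1-Lipschitz function on $M$, and put

$$\mathcal D_\rho(F)=|F|^2-\langle F,\sigma(\nabla\rho)F\rangle,\qquad 0\le\mathcal D_\rho(F)\le2|F|^2 .$$

This is the energy flux across the surfaces $t-\rho=$ constant. It vanishes exactly when $\sigma(\nabla\rho)F=F$, in which case $F$ is called *null along* $\rho$. For smooth $\eta$ with $\eta,\eta'$ bounded, the commutator formula gives

$$\frac{d}{dt}\int\eta(t-\rho)|F|^2=\int\eta'(t-\rho)\,\mathcal D_\rho(F).$$

Two consequences follow on taking $\eta$ non-increasing. First, the energy in the region $\{t-\rho\le u\}$ does not increase with $t$. Second,

$$\int_0^T dt\int_{|t-\rho|\le L}\mathcal D_\rho(F)\le 2L\|F\|^2 . \tag{2.3}$$

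By the first of these, the limit

$$\mathcal E(F,u)=\lim_{t\to\infty}\int_{t-\rho_o\le u}|F(t)|^2 \tag{2.4}$$

exists. It is the energy delivered to $\mathcal J^+$ up to retarded time $u$.

*The tail is called **strong** if $\mathcal E(F,u)=0$ for all finite-energy $F$ and all $u$, and **weak** otherwise.*

This is the flux form of the definition in [1], where an outgoing radiation term is one that carries a finite non-zero flux to $\mathcal J^+$. It does not require $\mathcal J^+$ to be smooth.

It would be equivalent to use only fields with bounded sources. Indeed, $\mathcal E^{1/2}$ is a seminorm bounded by $\|F\|$, it vanishes on the static fields $\ker A$, and $AC_c^\infty$ is dense in $(\ker A)^\perp$. Data in $AC_c^\infty$ have compactly supported potentials, and switching the potential on smoothly exhibits a source of compact support.

A stronger property will be proved. A $\Gamma$-invariant set $\mathcal G\subset\mathcal H$ is called *slow* if

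$$\lim_{\varepsilon\to0}\ \limsup_{t\to\infty}\ \mathbb E\Big[1_{\mathcal G}\int_{\rho_o\ge(1-\varepsilon)t}|F(t)|^2\Big]=0 \tag{2.5}$$

for all data $F(0)$ depending measurably on $h$ with $\mathbb E\|F\|^2<\infty$. Thus no part of the energy travels asymptotically at the speed of light. For a periodic metric the expectation can be omitted.

If $\mathcal G$ is slow, then almost every $h\in\mathcal G$ has a strong tail. To see this, note that $\mathcal E(F,u)$ is at most the integral in (2.5) once $\varepsilon t\ge u$. It therefore vanishes almost surely on $\mathcal G$ for integer $u$ and a countable dense set of data, and then for all $u$ and $F$ by monotonicity and continuity.

## 3. Characterisation of strong tails

Call $h$ a *wave-guide* if $(M,h)$ is isometric to $\mathbb R\times\{\zeta\in\mathbb C:|\zeta|<1\}$ with a metric

$$h=dz^2+\Omega^2(z,\zeta)\,|d\zeta|^2 . \tag{3.1}$$

The product $\mathbb R\times\mathbb H^2$ is an example.

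**Theorem 1.** *Let $h$ be statistically homogeneous. If $h$ has constant curvature or is a wave-guide, Maxwell's equations on (1.1) have a weak tail. The set of all other $h\in\mathcal H$ is slow, so that almost every one of them has a strong tail.*

**Theorem 2.** *Let the space-time be almost-FLRW.*

*(i) For Maxwell's equations, the set of $h$ of non-constant curvature is slow. Almost surely, the tail is weak if and only if $h$ has constant curvature.*

*(ii) For the minimally coupled scalar field with $a=1$, the set of non-flat $h$ is slow. Almost surely, the tail is weak if and only if $h$ is flat.*

The example of [1] is the case $h=h_*$, $k=-1$ of (ii).

### 3.1 The weak cases

If $h$ has constant curvature, then (1.1) is conformal to part of Minkowski space-time. For $k=-1$ this part lies in the interior of a future null cone. By Huygens' principle, the Maxwell field of a bounded source is confined to a shell $|t-\rho_o|\le u$, and all its energy is radiated. The same holds for the scalar field when $h$ is flat and $a=1$.

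In a wave-guide, choose the orientation of $\zeta$ so that $\sigma(\nabla z)\,d\zeta=d\zeta$. For $0\ne f\in C_c^\infty(\mathbb R)$, the transverse mode

$$F=f(z-t)\,d\zeta$$

solves (2.1). The factor $\Omega$ cancels from its energy, which is $2\pi\int|f|^2$. Since $\rho_o\ge z-z(o)$, we have $\mathcal E(F,u)=\|F\|^2>0$ for large $u$.

### 3.2 Fields which keep pace with the light cone

This subsection applies to both (2.1) and (2.2). It shows that a failure of (2.5) produces exact null solutions.

Let $I$ be a compact interval with $0\notin I$, and let $\Pi$ be the spectral projection of $A$ onto $I$. On the range of $\Pi$, $A^2$ is the Hodge Laplacian. Interior elliptic estimates, which are uniform on $\mathcal H$, then show that $\Pi$ has a smooth kernel with $\operatorname{tr}\Pi(x,x)\le N$, where $N$ is independent of $x$ and $h$.

Let $F_y(t,x)$ be the kernel of $e^{-itA}\Pi$. Its columns are the fields of a band-limited point source at $y$. Quadratic expressions in $F_y$ are summed over columns. For all $t$,

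$$\int|F_y(t,x)|^2dx\le N,\qquad \int|F_y(t,x)|^2dy\le N,\qquad \int F_y(t)F_y(t)^*\,dy=\Pi, \tag{3.2}$$

where $F_y(t)$ is regarded as a map from the fibre at $y$ into $L^2$.

Let $\mathcal L$ be the compact space of 1-Lipschitz functions $b$ with $b(o)=0$, under locally uniform convergence. Fix a positive, bounded, continuous, square-integrable function $W$ on $M$. Then the operator $W\Pi W$ has finite trace.

**Proposition 3.** *Suppose that the invariant set $\mathcal G$ is not slow. Then for some $I$, and for a set of $h\in\mathcal G$ of positive probability, there is a non-zero positive operator-valued measure $K$ on $\mathcal L\times I$ with the following properties.*

*(a) Each $K(X)$ commutes with $A$ and obeys $K(X)\le\Pi$.*

*(b) $WK(X)W=\int_X\kappa(b,\lambda)\,d\mu$, where $\mu$ is a finite measure and each $\kappa$ is a positive operator of unit trace.*

*(c) For $\mu$-almost every $(b,\lambda)$, every $F\in W^{-1}\operatorname{Ran}\kappa(b,\lambda)$ is a smooth solution of*

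$$AF=\lambda F,\qquad \sigma(\nabla b)F=F\quad\text{a.e.} \tag{3.3}$$

*Proof.* Put

$$Q(\varepsilon,T)=\int_Ddy\int_{\rho_y\ge(1-\varepsilon)T}|F_y(T,x)|^2dx .$$

Suppose first that $\lim_{\varepsilon}\limsup_T\mathbb E[1_{\mathcal G}Q]=0$ for every $I$. Let $f$ be supported in $D$, with norm bounded uniformly in $h$. Then $e^{-iTA}\Pi f=\int_DF_y(T)f(y)\,dy$. By Schwarz's inequality, its energy in $\{\rho_o\ge(1-\varepsilon)T\}$ is at most $\|f\|^2Q(2\varepsilon,T)$ for large $T$.

Hence (2.5) holds for the data $\Pi f$, and by invariance it holds with $D$ replaced by any translate. It also holds for static data. The data obeying (2.5) form a closed subspace for the norm $(\mathbb E\|F\|^2)^{1/2}$, and those just listed span a dense subspace. So $\mathcal G$ would be slow.

There are therefore $I$, $c>0$, and times $T_n$ such that, with $\varepsilon_n=2^{-n}$,

$$L_n:=\varepsilon_nT_n\to\infty,\qquad \mathbb E[1_{\mathcal G}Q(\varepsilon_n,T_n)]\ge c .$$

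Define

$$m_n(y,x)=\frac1{T_n}\int_0^{T_n}1_{\{|t-d(x,y)|\le L_n\}}\,|F_y(t,x)|^2\,dt,$$

$$\delta_n(y,x)=\frac1{T_n}\int_0^{T_n}1_{\{|t-d(x,y)|\le 4L_n\}}\,\mathcal D_{\rho_y}(F_y)(t,x)\,dt .$$

By (2.3) and (3.2), $\int\delta_n\,dx\le8N\varepsilon_n$. Applying the monotonicity of §2 to the regions $\{t-\rho_y\le L_n\}$ and $\{t-\rho_y\le-L_n\}$ gives

$$\int_Ddy\int m_n\,dx\ \ge\ Q(\varepsilon_n,T_n)-\int_Ddy\int_{\rho_y\ge L_n}|\Pi(x,y)|^2dx .$$

The last term is bounded uniformly in $h$ and tends to zero.

We now exchange source and observer. If $m(h;y,x)\ge0$ is invariant under the simultaneous action of $\Gamma$ on its three arguments, then decomposing $M$ into translates of $D$ gives the mass transport identity

$$\mathbb E\int_Ddy\int_Mdx\;m=\mathbb E\int_Ddx\int_Mdy\;m .$$

Apply this to $\delta_n$. Since $\sum\varepsilon_n<\infty$, almost surely

$$\int_Zdx\int_Mdy\;\delta_n\to0\qquad\text{for every compact }Z\subset M. \tag{3.4}$$

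Apply it next to $1_{\mathcal G}m_n$. The random variables $1_{\mathcal G}\int_Ddx\int dy\,m_n$ are uniformly bounded by (3.2), and their means are eventually at least $c/2$. By Fatou's lemma, for a set of $h\in\mathcal G$ of positive probability,

$$\limsup_{n\to\infty}\int_Ddx\int_Mdy\;m_n>0 . \tag{3.5}$$

Thus a fixed observer receives, from very distant sources, a non-vanishing amount of energy which is asymptotically null. In Appendix A, $K$ is constructed for each $h$ obeying (3.4) and (3.5). ∎

### 3.3 Null electromagnetic fields

Let $\mathcal B(h)$ be the set of smooth $b$ with $b(o)=0$ such that $n=\nabla b$ has unit length and

$$\nabla_Xn=\theta X^\perp,\qquad X^\perp=X-(n\cdot X)n, \tag{3.6}$$

for some function $\theta$. This says that the generators of the null surfaces $t-b=$ constant are shear-free.

Differentiating (3.6) gives

$$R(X,Y)n=\beta(X)Y^\perp-\beta(Y)X^\perp,\qquad \beta=d\theta+\theta^2db . \tag{3.7}$$

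The trace of this is $\operatorname{Ric}(Y,n)=\beta(Y^\perp)-2\beta(Y)$, and so

$$d\theta=-\theta^2db-\operatorname{Ric}(n,\cdot)+\tfrac12\operatorname{Ric}(n,n)\,db . \tag{3.8}$$

Equations (3.6) and (3.8) express all first derivatives of $(n,\theta)$ in terms of $(n,\theta)$.

The local part of the next lemma is a case of Robinson's theorem [9]. We also need the congruence to extend across the zeros of the field.

**Lemma 4.** *Let $b\in\mathcal L$ and $\lambda\ne0$, and let $F\not\equiv0$ solve (3.3) with $A=\operatorname{curl}$. Then $b\in\mathcal B(h)$.*

*Proof.* Let $U=\{F\ne0\}$ and $S=2E\times B$. Almost everywhere on $U$,

$$|F|^2=\nabla b\cdot S\le|S|\le|F|^2 .$$

So $\nabla b=S/|F|^2$ there. Hence $b$ is smooth on $U$, and $n=\nabla b$ is a unit field.

Regard $F$ as a one-form. Then (3.3) reads $dF=\lambda*F$ and $*F=i\,db\wedge F$, so $\phi=e^{-i\lambda b}F$ is closed on $U$. Pointwise, $\phi$ is a non-zero multiple of $e_1+ie_2$, where $(e_1,e_2,n)$ is an oriented orthonormal frame. In particular $\phi(n)=0$, so the Lie derivative of $\phi$ along $n$ vanishes.

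Differentiating $h^{-1}(\phi,\phi)=0$ along $n$ now gives

$$(\operatorname{Hess}b)(e_1+ie_2,\,e_1+ie_2)=0 .$$

This is (3.6). Differentiating $|\phi|^2$ gives $n(|F|^2)=-2\theta|F|^2$.

The integral curves of $n$ are geodesics. Along one of them $\alpha=|F|^{-1}$ obeys $\alpha'=\theta\alpha$, so by (3.8)

$$\alpha''=-\tfrac12\operatorname{Ric}(n,n)\,\alpha .$$

Hence $\alpha$ is bounded on bounded intervals, and the complete geodesic stays in $U$. The equation $\theta'=-\theta^2-\frac12\operatorname{Ric}(n,n)$ therefore has a solution on the whole real line. This forces $\theta^2\le\frac12\sup|\operatorname{Ric}|$, since a larger value would blow up in one direction. By (3.6) and (3.8), $n$ and $\theta$ have bounded derivatives on $U$.

The form $F+*F$ is an eigenform of the Dirac operator $d+\delta$. Bär [13] proved that the zero set of a non-trivial solution of a generalised Dirac equation on a connected $m$-manifold has Hausdorff dimension at most $m-2$. So $M\setminus U$ has dimension at most one, and in any chart almost every coordinate line misses it.

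It follows that $n$ and $\theta$ extend to locally Lipschitz fields on $M$ which obey (3.6) and (3.8) almost everywhere. These equations then show, inductively, that $n$ and $\theta$ are smooth. Since $\nabla b=n$ almost everywhere, $b\in\mathcal B(h)$. ∎

The next lemma is essentially the count of conformal geodesic foliations due to Baird and Wood [10].

**Lemma 5.** *If $h$ does not have constant curvature, then $\mathcal B(h)$ has at most four elements.*

*Proof.* By (3.7), all planes containing $n$ at a given point have the same sectional curvature. In three dimensions, the plane with unit normal $\nu$ has curvature $\frac12\operatorname{Scal}-\operatorname{Ric}(\nu,\nu)$. So $\operatorname{Ric}$ is a multiple of $h$ on $n^\perp$.

By Schur's lemma there is an open set $O$ on which the Ricci eigenvalues $r_1\ge r_2\ge r_3$ are not all equal. At a point of $O$, the multiple must be $r_2$ by eigenvalue interlacing. In principal axes, $n^\perp$ therefore lies in the set

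$$(r_1-r_2)x_1^2=(r_2-r_3)x_3^2,$$

which consists of at most two planes. This leaves at most four values of $n$.

Given five elements of $\mathcal B(h)$, the set $O$ is thus covered by the finitely many closed sets on which two of their gradients agree. One of these sets has an interior point, at which the two functions $\theta$ also agree. Integrating (3.6) and (3.8) along curves shows that the two elements coincide. ∎

**Lemma 6.** *Let $b\in\mathcal B(h)$. Suppose that there is a smooth $G\in L^2$, $G\ne0$, such that $G$ and $\operatorname{curl}G$ are both null along $b$. Then $h$ is a wave-guide.*

*Proof.* The flow of $\nabla b$ identifies $M$ with $\mathbb R\times\Sigma$, where $\Sigma=\{b=0\}$ is simply connected and $z=b$. By (3.6), $h=dz^2+\Omega^2\gamma$ for a fixed metric $\gamma$ on $\Sigma$.

Let $G_z$ be the restriction of $G$ to the leaf at height $z$. Since $G$ is null, $G_z$ is a one-form of type $(1,0)$ on the Riemann surface $\Sigma$. Since $\operatorname{curl}G$ has no normal component, $G_z$ is closed. Hence $G_z$ is holomorphic.

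By conformal invariance, $\|G\|^2=\int dz\,\|G_z\|^2_{L^2(\Sigma,\gamma)}$. So $\Sigma$ carries a non-zero square-integrable holomorphic one-form. Neither the sphere nor the plane does, and so by uniformisation $\Sigma$ is the disc. ∎

*Proof of Theorem 1.* The weak cases were treated in §3.1. Let $\mathcal G$ be the set of remaining metrics, and suppose that it is not slow. Take $h\in\mathcal G$ and $K$ from Proposition 3.

By Lemma 4, $\mu$ is carried by $\mathcal B(h)\times I$, and by Lemma 5, $\mathcal B(h)$ is finite. Hence $K_b=K(\{b\}\times I)\ne0$ for some $b\in\mathcal B(h)$.

By (b) and (c), the range of $K_b$ consists of fields null along $b$. By (a), these fields are smooth and square-integrable, and the range is invariant under $\operatorname{curl}$. Lemma 6 now shows that $h$ is a wave-guide, which is a contradiction. ∎

### 3.4 Electromagnetic waves in an almost-FLRW universe

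To prove Theorem 2(i), we show that wave-guides of non-constant curvature have probability zero. Observe that in (3.1) the coordinate $\zeta$ is a bounded, non-constant harmonic function on $M$.

For $k=0$ this is impossible. The Laplacian of $h$ is a uniformly elliptic operator in divergence form on $\mathbb R^3$, and by Moser's Harnack inequality [14] its bounded solutions are constant.

For $k=-1$, consider triples $(h,n,x)$, where $h$ has non-constant curvature, $n=\nabla z$ comes from a representation (3.1) of $h$, and $x\in M$. By Lemma 5 there are at most four fields $n$ for each $h$. Give the triples the measure formed from the law of $h$, counting measure in $n$, and

$$\frac{4\,dz\,d^2\zeta}{(1-|\zeta|^2)^2}=q\,d\mathrm{vol},\qquad q=\frac{2|\nabla\zeta|^2}{(1-|\zeta|^2)^2}>0 .$$

The function $q$ is unchanged by Möbius transformations of $\zeta$. Normalising $\zeta(x)=0$ and using the interior gradient estimate for harmonic functions shows that $q$ is uniformly bounded. The space of triples modulo $\Gamma$ therefore has finite measure, and translation in $z$ is a measure-preserving flow on it.

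For each integer $r\ge1$, let $\ell_r(h,n,x)$ be the $h$-diameter of the Poincaré disc of radius $r$ about $x$ in the leaf through $x$. This is a finite, $\Gamma$-invariant function. By Poincaré's recurrence theorem, for almost every triple and every $r$, it stays bounded along some sequences $z\to+\infty$ and $z\to-\infty$.

For such a triple, every curve $\zeta=$ constant returns to within a bounded distance of the curve through $x$, arbitrarily far out in both directions. These curves are minimising geodesics of $h$, and hence uniform quasi-geodesics of $\mathbb H^3$. So they all have the same two ideal end points.

By the Morse lemma [15], they then all lie within a fixed distance of a single hyperbolic geodesic. This is absurd, because they fill $M$. The set of triples thus has measure zero. Since $q>0$, Theorem 2(i) follows. ∎

### 3.5 Scalar waves in an almost-FLRW universe

**The case $k=0$.** Suppose that the set of non-flat metrics is not slow, and apply Proposition 3 to (2.2).

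The equations (3.3) give $v=p\nabla b$ and $\nabla p=i\lambda p\nabla b$. A non-zero solution is therefore a constant multiple of

$$e_{b,\lambda}=e^{i\lambda b}(1,\nabla b).$$

The remaining equations give $|\nabla b|=1$ and $\Delta b=0$. So, for compactly supported $G$,

$$\int|\langle e_{b,\lambda},G\rangle|^2\,d\mu'=\langle G,K(\mathcal L\times I)G\rangle\le\|G\|^2,\qquad \mu'=\frac{\mu}{2\int W^2}. \tag{3.9}$$

Let $\mathcal V$ be the space of real Lipschitz harmonic functions vanishing at $o$, normed by the Lipschitz constant. Gloria, Neukamm and Otto [16, Corollary 1] proved that for stationary ergodic uniformly elliptic coefficients on $\mathbb R^d$, almost surely every solution growing like $|x|^{s}$, $s<2$, lies in a fixed space of dimension $d+1$ containing the constants. A uniformly distributed shift makes our law invariant under all translations, and we may then pass to ergodic components. Hence $\dim\mathcal V\le3$ almost surely.

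Let $\nu\ne0$ be the image of $\mu'$ under the map $(b,\lambda)\mapsto\lambda b\in\mathcal V$. For $f_0\in\mathcal V$, take $G=(e^{if_0}1_{B_R},0)$ in (3.9), where $B_R$ is the ball of radius $R$ about $o$. If $\|\lambda b-f_0\|\le1/R$, then $|\lambda b-f_0|\le1$ on $B_R$, and so $|\langle e_{b,\lambda},G\rangle|\ge\frac12\operatorname{vol}B_R$. Therefore

$$\nu\{f:\|f-f_0\|\le1/R\}\le\frac{4}{\operatorname{vol}B_R}\le C'R^{-3}.$$

It follows that $\dim\mathcal V=3$ and that $\nu$ is absolutely continuous with respect to Lebesgue measure.

Now $\nu$ is carried by functions whose gradient has constant length. For any $x,x'$, the quadratic form $|\nabla f(x)|^2-|\nabla f(x')|^2$ thus vanishes on a subset of $\mathcal V$ of positive Lebesgue measure, and so vanishes identically.

Consequently $|\nabla f(x)|^2$ is a positive definite form on $\mathcal V$ which does not depend on $x$. An orthonormal basis $f_1,f_2,f_3$ gives $h=\sum df_j^2$. So $h$ is flat, which is a contradiction.

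**The case $k=-1$.** Here a standard finite-speed argument [17] suffices. Since $h$ is uniformly equivalent to the hyperbolic metric, $H=-\Delta\ge m^2$ for some $m>0$. Together with the static fields, the solutions

$$\Psi(t)=e^{\pm it\sqrt H}\chi(H)f,\qquad \chi\in C_c^\infty(\mathbb R),\quad f\in C_c^\infty(B_R),$$

span a dense set of finite-energy fields. Write

$$e^{\pm it\sqrt{\xi^2+m^2}}\chi(\xi^2+m^2)=\int c_t(s)\cos(s\xi)\,ds .$$

On the support of the left side, the derivative of $\sqrt{\xi^2+m^2}$ is bounded by some $v_0<1$. Fix $v_1\in(v_0,1)$. Integration by parts gives $|c_t(s)|\le C_j'|s|^{-j}$ for $|s|\ge v_1t$ and every $j$.

The operator $\cos(s\sqrt{H-m^2})$ has norm at most one and propagates with speed at most one. So the $L^2$ norm of $\Psi(t)$ outside $B_{v_1t+R}$ decays faster than any power of $t$. The same argument applies to $\partial_t\Psi$ and $\Delta\Psi$. Integrating by parts against a cut-off gives the same decay for $\nabla\Psi$ outside $B_{v_1t+R+1}$.

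By density, (2.5) holds for each $h$ separately, and then in the mean by dominated convergence. With §3.1, this proves Theorem 2(ii). ∎

## 4. Discussion

Theorem 2 applies to the line element

$$ds^2=a^2(t)\left[-(1+2\Phi)\,dt^2+(1-2\Phi)\,d\mathbf x^2\right]$$

with a time-independent potential. This is the form taken by the linear growing mode in an Einstein–de Sitter universe. Let $\Phi$ be periodic or statistically homogeneous, with uniformly bounded derivatives and $|\Phi|\le\Phi_0<\frac12$.

The optical metric is $w^4d\mathbf x^2$, where $w^4=(1-2\Phi)/(1+2\Phi)$. Its volume growth is cubic, so it can have constant curvature only by being flat. In that case $w$ is bounded and harmonic, hence constant. So almost every non-constant $\Phi$, of whatever amplitude, gives light a strong tail.

The effect is not merely a time delay due to caustics. Take any metric of variable negative curvature on a closed hyperbolic 3-manifold, and lift it to $\mathbb H^3$. Every ray from a point source then stays on the boundary of the source's future, and geometric optics delivers all the energy to $\mathcal J^+$. By Theorem 2, none arrives. The limits of high frequency and large distance do not commute.

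Homogeneous examples can be read off from the Ricci condition in the proof of Lemma 5. For the standard metrics of Nil and $\widetilde{SL}_2$, the only candidate direction $n$ twists. For Sol it shears, and for $\mathbb R\times S^2$ the leaves are spheres. These four geometries have strong electromagnetic tails, while $\mathbb R^3$, $\mathbb H^3$ and $\mathbb R\times\mathbb H^2$ have weak ones.

The results have several limitations. Some form of homogeneity is necessary, since electromagnetic tails are weak in asymptotically flat space-times [1]. Conformal time must be unbounded to the future, which excludes a late de Sitter phase. For random metrics the strong tail holds almost surely, but the linear lag (2.5) has been proved only in the mean. The proof for light gives no rate, and so no estimate of the effect over observable distances. Time-dependent optical metrics and gravitational waves remain to be treated.

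## Appendix A: Construction of the limiting measure

Fix $h$ obeying (3.4) and (3.5), and pass to a subsequence along which the upper limit in (3.5) is a limit. Let $b_y=\rho_y-\rho_y(o)\in\mathcal L$. Let $\chi$ be a 1-Lipschitz function with values in $[0,1]$, equal to one on $[-2,2]$ and to zero outside $[-3,3]$. For $f\in C(\mathcal L)$, define

$$K_n(f)=\frac1{T_n}\int_0^{T_n}dt\int dy\;\chi\!\left(\frac{t-\rho_y(o)}{L_n}\right)f(b_y)\,F_y(t)F_y(t)^* .$$

By (3.2), $K_n$ is a positive operator-valued measure on $\mathcal L$ with $K_n(1)\le\Pi$. Shifting $t$ by $s$ gives

$$\|e^{-isA}K_n(f)e^{isA}-K_n(f)\|\le\sup|f|\left(\frac{|s|}{L_n}+\frac{2|s|}{T_n}\right)\to0 .$$

Since $C(\mathcal L)$ is separable, along a further subsequence $K_n(f)$ converges weakly for every $f$. The limit is a positive operator-valued measure $K$ on $\mathcal L$, bounded by $\Pi$ and commuting with $A$.

Extend $K$ to $\mathcal L\times I$ by $K(X\times J)=K(X)\Pi_J$, where $\Pi_J$ is the spectral projection of $A$ onto $J$. This is positive because the factors commute, and it has property (a). Put $\mu(X)=\operatorname{tr}WK(X)W$. The Radon–Nikodym theorem, applied to matrix elements, gives (b). Let $\mu_n$ and $\kappa_n(b)$ be defined in the same way from $K_n$.

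**Convergence of traces.** We claim that

$$\mu_n(\mathcal L)\to\mu(\mathcal L\times I),\qquad \int\operatorname{tr}[\sigma(\nabla b)\kappa_n]\,d\mu_n\to\int\operatorname{tr}[\sigma(\nabla b)\kappa]\,d\mu . \tag{A.1}$$

Let $P$ be an orthogonal projection of finite rank. Convergence in $\mathcal L$ implies weak-$*$ convergence of gradients, and $\sigma$ is linear. So the matrix entries of $P\sigma(\nabla b)P$ are continuous in $b$. Hence the second limit holds with $\sigma$ replaced by $P\sigma P$.

By Schwarz's inequality, the error in this replacement is at most

$$2\,(\operatorname{tr}W\Pi W)^{1/2}\,\big(\operatorname{tr}(1-P)W\Pi W\big)^{1/2},$$

both for $K_n$ and for $K$. This tends to zero as $P$ increases to the identity, which proves the second limit. Replacing $\sigma$ by the identity proves the first.

**The limit is non-zero and null.** If $d(o,x)\le L_n$, then

$$1_{\{|t-d(x,y)|\le L_n\}}\le\chi\!\left(\frac{t-\rho_y(o)}{L_n}\right)\le1_{\{|t-d(x,y)|\le4L_n\}} .$$

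The left inequality, with (3.5) and (A.1), shows that $\mu\ne0$. The right inequality and (3.2) give, for compact $Z$ and large $n$,

$$\int\operatorname{tr}[(1-\sigma(\nabla b))\kappa_n]\,d\mu_n\le\sup W^2\int_Zdx\int dy\,\delta_n+2N\int_{M\setminus Z}W^2 .$$

Let $n\to\infty$ using (3.4) and (A.1), and then let $Z$ exhaust $M$. We find that $\operatorname{tr}[(1-\sigma(\nabla b))\kappa]=0$ for $\mu$-almost every $(b,\lambda)$. Both factors are positive operators, so the range of $\kappa$ consists of fields null along $b$. This is the second equation of (3.3).

**The eigenvalue equation.** Let $\varphi\in C_c^\infty$. Partition $I$ into intervals $J$ of length at most $\eta$, and choose $\lambda_J\in J$. Then

$$\sum_J\int_{\mathcal L\times J}\|\kappa^{1/2}W^{-1}(A-\lambda_J)\varphi\|^2d\mu\le\sum_J\|\Pi_J(A-\lambda_J)\varphi\|^2\le\eta^2\|\varphi\|^2 .$$

We also have $\int\|\kappa^{1/2}W^{-1}\varphi\|^2d\mu\le\|\varphi\|^2$. Together these give

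$$\int\|\kappa^{1/2}W^{-1}(A-\lambda)\varphi\|^2d\mu\le4\eta^2\|\varphi\|^2 .$$

Since $\eta$ is arbitrary, the left side is zero.

Taking a countable dense set of $\varphi$, we conclude that for almost every $(b,\lambda)$, each $F\in W^{-1}\operatorname{Ran}\kappa$ solves $AF=\lambda F$ as a distribution. As $\lambda\ne0$, $F$ is then an eigenfield of the Hodge Laplacian, and so is smooth. This proves (c) and completes the proof of Proposition 3.

## References

1. B. C. Nolan, *A characterisation of strong wave tails in curved space-times*, arXiv:gr-qc/9703031.
2. F. G. Friedlander, *The Wave Equation on a Curved Space-Time* (Cambridge University Press, 1975).
3. Y.-Z. Chu and G. D. Starkman, *Retarded Green's functions in perturbed spacetimes for cosmology and gravitational physics*, arXiv:1108.1825.
4. C. J. Copi, K. Pasmatsiou and G. D. Starkman, *Scalar and vector tail radiation from the interior of the lightcone*, arXiv:2008.13069.
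5. R. Bessonov and S. Denisov, *Szegő condition, scattering, and vibration of Krein strings*, arXiv:2203.07132.
6. S. Denisov and S. Kupin, *Itô diffusions, modified capacity and harmonic measure. Applications to Schrödinger operators*, arXiv:1012.3785.
7. G. Allaire, M. Palombaro and J. Rauch, *A bound on group velocity for Bloch wave packets*, arXiv:1203.0218; *Diffraction of Bloch wave packets for Maxwell's equations*, arXiv:1202.6549.
8. A. Welters, Y. Avniel and S. G. Johnson, *Speed-of-light limitations in passive linear media*, arXiv:1405.0238.
9. I. Robinson, *Null electromagnetic fields*, J. Math. Phys. **2** (1961) 290.
10. P. Baird and J. C. Wood, *Harmonic Morphisms between Riemannian Manifolds* (Oxford University Press, 2003).
11. I. Benjamini, R. Lyons, Y. Peres and O. Schramm, *Group-invariant percolation on graphs*, Geom. Funct. Anal. **9** (1999) 29.
12. P. R. Chernoff, *Essential self-adjointness of powers of generators of hyperbolic equations*, J. Funct. Anal. **12** (1973) 401.
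13. C. Bär, *On nodal sets for Dirac and Laplace operators*, Commun. Math. Phys. **188** (1997) 709.
14. J. Moser, *On Harnack's theorem for elliptic differential equations*, Comm. Pure Appl. Math. **14** (1961) 577.
15. M. R. Bridson and A. Haefliger, *Metric Spaces of Non-Positive Curvature* (Springer, 1999), Chapter III.H.
16. A. Gloria, S. Neukamm and F. Otto, *A regularity theory for random elliptic operators*, arXiv:1409.2678.
17. J. Cheeger, M. Gromov and M. Taylor, *Finite propagation speed, kernel estimates for functions of the Laplace operator, and the geometry of complete Riemannian manifolds*, J. Differential Geom. **17** (1982) 15.
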